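\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sums of two Euclidean spaces]{Sums of two Euclidean spaces satisfy
Petty's conjecture and refute Makeev's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karasev proposed the $\ell_1$ sum of two Euclidean spaces as a possible
counterexample to Petty's conjecture that every $n$-dimensional normed space
contains $n+1$ equidistant points. We prove the conjecture for every $\ell_p$
sum of two Euclidean spaces, in all dimensions and for all $1\le p\le\infty$.
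This answers a question left open by Lin. The same spaces disprove Makeev's
conjecture on equilateral cross-polytopes, even when the common edge length is
arbitrary and the vertices need not be unit vectors. For every $n\ge255$ there
is an $n$-dimensional normed space without vectors $v_1,\ldots,v_n$ satisfying
$\norm{v_i\pm v_j}=1$ for all $i\ne j$, and the shortfall can be of order
$\sqrt n$. The proofs use no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1971 Petty \cite{Petty} asked whether every $n$-dimensional normed space
contains $n+1$ points at equal mutual distances. Such a set is called
\emph{equilateral}, and $e(X)$ denotes the greatest number of points in an
equilateral subset of $X$. Kusner's conjecture that $e(\ell_p^n)$ never exceeds
$n+1$ for $2<p<\infty$ was recently refuted by Chalmers \cite{Chalmers} at
$p=5$, and then for all $p>4$ \cite{Xiong,ChalmersZiegler}. It is true for
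$2\le p\le4$ \cite{GeXuZhou}. Petty's conjecture $e(X)\ge\dim X+1$ concerns the
opposite inequality, and is still open.

It is known in dimension three \cite{Petty}, four \cite{Makeev} and five. The
last case is due independently to Chalmers and to Yang; see \cite{Yang}. It also
holds near Euclidean space \cite{Brass,Dekster}, near $\ell_\infty^n$
\cite{SwanepoelVilla}, and for permutation-invariant and Musielak--Orlicz norms
\cite{Kobos}. As reported in \cite{Chalmers}, it holds for subspaces of $L_p$
with $2\le p\le4$. Write $E^a$ for Euclidean $a$-space, $\abs{\cdot}$ for its
norm, and $E^a\oplus_pE^b$ for the product with the norm
\[
 \norm{(z,h)}=\bigl(\abs z^p+\abs h^p\bigr)^{1/p},
\]
with the usual meaning at $p=\infty$. Karasev suggested $E^a\oplus_1E^b$ as a
possible counterexample; see \cite{Lin}. Lin \cite{Lin} constructed $a+b+1$
equidistant points when $a\le27$, when $b\ge a^2+a$, and in some further cases.
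The smallest spaces he left undecided are $E^{28}\oplus_1E^{40}$ and
$E^{29}\oplus_1E^{39}$. We settle all cases.

\begin{theorem}\label{thm:petty}
For all integers $a,b\ge1$ and all $1\le p\le\infty$,
\[
 e(E^a\oplus_pE^b)\ge a+b+1.
\]
\end{theorem}

Makeev made a parallel conjecture for the cross-polytope: every $n$-dimensional
normed space should contain unit vectors $v_1,\ldots,v_n$ with
$\norm{v_i+v_j}=\norm{v_i-v_j}=\sqrt2$ for $i\ne j$. He proved that in dimension
three these lengths can be made equal, without prescribing their value. The
prescribed value $\sqrt2$ was recently shown to be impossible
\cite[Section~5]{Stability}. That section records both of Makeev's statements
and leaves open whether some other common value can always be attained. We show
that it cannot, even if the $v_i$ are allowed to have different norms. Let
$c(X)$ be the largest $m$ for which there are $v_1,\ldots,v_m\in X$ with
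\begin{equation}\label{eq:cross}
 \norm{v_i+v_j}=\norm{v_i-v_j}=1\qquad(i\ne j).
\end{equation}
After scaling, any version of Makeev's conjecture implies $c(X)\ge\dim X$.

\begin{theorem}\label{thm:makeev}
If $a\ge2$ and $b+3\ge17\bigl(\binom{a+1}2+9\bigr)$, then
\[
 c(E^a\oplus_1E^b)=b+2.
\]
\end{theorem}

\begin{corollary}\label{cor:makeev}
For every $n\ge255$ there is a nonempty open set of norms on $\R^n$ with
$c(X)<n$. For all sufficiently large $n$ there is a nonempty open set of norms
with $c(X)\le n-\lfloor\sqrt n/3\rfloor+2$.
\end{corollary}

These results fall short of deciding Petty's conjecture in general, and they do
not improve the lower bounds valid for all normed spaces. They remove a proposed
family of counterexamples, and they show that the conjecture cannot be extended
from simplices to cross-polytopes.

For Theorem~\ref{thm:petty} we look for an orbit of a cyclic group, with one
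amplitude for each frequency. The orbit is equilateral exactly when its distance
function has a flat Fourier spectrum. The main step is an inequality: at a
frequency whose amplitude is zero, each summand contributes less than half of
its largest Fourier coefficient. With two summands, such a frequency can never
carry the largest coefficient, and the Knaster--Kuratowski--Mazurkiewicz lemma
makes the spectrum flat. Fixed-point methods were used for equilateral sets in
\cite{Brass,Dekster,SwanepoelVilla,Kobos}, starting from a space with a known
configuration and perturbing it. No closeness assumption is needed here. The
positivity of the spectrum is an instance of Schoenberg's theorem on powers of
the Euclidean distance \cite{Schoenberg}.

For Theorem~\ref{thm:makeev}, the parallelogram law in $E^b$ imposes an equation
on each pair of $E^a$-components. A rank argument of the kind used for
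two-distance sets \cite{LRS} forces nearly all these components to coincide up
to sign. The remaining ones are too few and too short to make use of the other
dimensions of $E^a$.

\section{The configuration}\label{sec:configuration}

Fix $m\ge2$, and put $\omega=e^{2\pi i/m}$ and
$\Omega=\{1,\ldots,\lfloor m/2\rfloor\}$. For $k\in\Omega$ let $V_k=\C$ if
$k<m/2$, and let $V_k=\R$ if $k=m/2$. The space
\[
 V=\bigoplus_{k\in\Omega}V_k
\]
has real dimension $m-1$. Given numbers $A_k,B_k\ge0$ with $A_k+B_k>0$, and
given $1\le p\le2$, define a norm on $V$ by
\begin{equation}\label{eq:norm}
 \norm x^p=\Bigl(\sum_{k\in\Omega}A_k\abs{x_k}^2\Bigr)^{\alpha}
          +\Bigl(\sum_{k\in\Omega}B_k\abs{x_k}^2\Bigr)^{\alpha},
 \qquad \alpha=\frac p2\in\Bigl[\frac12,1\Bigr].
\end{equation}
Let $\Delta$ be the simplex of probability vectors $t=(t_k)_{k\in\Omega}$. For
$t\in\Delta$ consider the points
\begin{equation}\label{eq:orbit}
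 x^{(j)}=\bigl(\sqrt{t_k/2}\;\omega^{kj}\bigr)_{k\in\Omega}\in V,
 \qquad j\in\Z_m.
\end{equation}
Their centroid is the origin, and the modulus of each coordinate is independent
of $j$. Their distances are given by
\begin{equation}\label{eq:distances}
 \norm{x^{(j+v)}-x^{(j)}}^p=q_A(v)^\alpha+q_B(v)^\alpha,
 \qquad
 q_A(v)=\sum_{k\in\Omega}t_kA_k\Bigl(1-\cos\frac{2\pi kv}m\Bigr),
\end{equation}
with $q_B$ defined likewise.

By Fourier inversion, an even function $d:\Z_m\to\R$ with $d(0)=0$ has a unique
expansion
\begin{equation}\label{eq:spectrum}
 d(v)=\sum_{k\in\Z_m\setminus\{0\}}u(k)\,(1-\omega^{kv}),
 \qquad
 u(k)=-\frac1m\sum_{v\in\Z_m}d(v)\,\omega^{-kv}.
\end{equation}
We call $u$ the \emph{spectrum} of $d$, and set $u(0)=0$. It is real and even,
and depends linearly on $d$. If $u(k)=L$ for all $k\ne0$, then $d(v)=mL$ for all
$v\ne0$. The spectra of $q_A$ and $q_B$ are nonnegative, and both vanish at
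$\pm k$ whenever $t_k=0$.

\section{A spectral lemma}\label{sec:lemma}

For a probability vector $\mu$ on $\Z_m$, write
$\widehat\mu(v)=\sum_k\mu(k)\omega^{kv}$. Its $j$th power is the transform of the
convolution power $\mu^{*j}$.

\begin{lemma}\label{lem:gap}
Let $q:\Z_m\to\R$ be even and not identically zero, with $q(0)=0$ and
nonnegative spectrum $\ell$. For $1/2\le\alpha\le1$, the spectrum $u$ of
$q^\alpha$ is nonnegative. Moreover, if $k\ne0$ and $\ell(k)=0$, then
\begin{equation}\label{eq:gap}
 u(k)<\tfrac12\max u.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=\sum_k\ell(k)>0$ and $\pi=\ell/\Lambda$. Then
$q=\Lambda(1-\widehat\pi)$, and $\widehat\pi$ takes values in $[-1,1]$. On that
interval the binomial series gives
\[
 (1-x)^\alpha=1-\sum_{j\ge1}c_jx^j,
 \qquad c_j\ge0,\qquad\sum_{j\ge1}c_j=1.
\]
Hence $u(k)=\Lambda^\alpha\sum_{j\ge1}c_j\pi^{*j}(k)\ge0$ for $k\ne0$.

We now expand in the opposite direction. Put $U=\sum_ku(k)>0$, $\mu=u/U$ and
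$\beta=1/\alpha\in[1,2]$. Then $q^\alpha=U(1-\widehat\mu)$, so that
$q=U^\beta(1-\widehat\mu)^\beta$. For this range of $\beta$,
\[
 (1-x)^\beta=1-\beta x+\sum_{j\ge2}e_jx^j,
 \qquad e_j\ge0,\qquad\sum_{j\ge2}e_j=\beta-1,
\]
again on $[-1,1]$. Comparing coefficients of $\omega^{kv}$ gives
\begin{equation}\label{eq:inverse}
 \ell(k)=U^\beta\Bigl(\beta\mu(k)-\sum_{j\ge2}e_j\,\mu^{*j}(k)\Bigr)
 \qquad(k\ne0).
\end{equation}
Convolution with a probability vector does not increase the maximum. If
$\ell(k)=0$, it follows that $\beta\mu(k)\le(\beta-1)\max\mu$, or equivalently
$u(k)\le(1-\alpha)\max u$. This proves \eqref{eq:gap} for $\alpha>1/2$.

If $\alpha=1/2$, then \eqref{eq:inverse} and $\mu(0)=0$ give
\[
 2\mu(k)=\sum_{k'\ne k}\mu(k')\mu(k-k')\le\bigl(1-\mu(k)\bigr)\max\mu.
\]
Thus $2\mu(k)<\max\mu$ when $\mu(k)>0$. The same inequality is immediate when
$\mu(k)=0$.
\end{proof}

\section{The simplex}\label{sec:simplex}

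We use the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} in the following
form. Let $C_k$, $k\in\Omega$, be closed subsets of $\Delta$. If each
$t\in\Delta$ belongs to some $C_k$ with $t_k>0$, then the sets $C_k$ have a
common point.

\begin{proposition}\label{prop:orbit}
For every norm of the form \eqref{eq:norm} there is a $t\in\Delta$ such that the
points \eqref{eq:orbit} form an equilateral set of size $m$.
\end{proposition}

\begin{proof}
For $t\in\Delta$, let $u_A$ and $u_B$ be the spectra of $q_A^\alpha$ and
$q_B^\alpha$, and put $T_t=u_A+u_B$. By \eqref{eq:spectrum}, $T_t$ depends
continuously on $t$. Therefore the sets
\[
 C_k=\{t\in\Delta:T_t(k)=\max T_t\},\qquad k\in\Omega,
\]
are closed. Both $u_A$ and $u_B$ are nonnegative. At least one of $q_A,q_B$ is
nonzero, because $A_k+B_k>0$ for every $k$. In particular $\max T_t>0$. Since
$T_t$ is even, its maximum is attained in $\Omega$, so the $C_k$ cover $\Delta$.

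Suppose that $t_k=0$. Lemma~\ref{lem:gap}, applied to whichever of $q_A,q_B$ are
nonzero, gives
\[
 T_t(k)<\tfrac12\max u_A+\tfrac12\max u_B\le\max T_t.
\]
Hence $t\in C_k$ implies $t_k>0$, and the sets $C_k$ have a common point $t$. At
this point $T_t$ is a positive constant on $\Z_m\setminus\{0\}$. By
\eqref{eq:distances} and \eqref{eq:spectrum}, all distances between the $m$
points are equal and positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:petty}]
Suppose first that $1\le p\le2$ and that $a,b$ are not both odd. Take $m=a+b+1$.
If $a$ and $b$ are even, then $V$ is a sum of $(a+b)/2$ planes. If one of them is
odd, then $V$ is a sum of $(a+b-1)/2$ planes and a line. In both cases $\Omega$
splits into two sets whose summands have total dimensions $a$ and $b$. Put
$(A_k,B_k)=(1,0)$ on the first set and $(A_k,B_k)=(0,1)$ on the second. Then $V$
is isometric to $E^a\oplus_pE^b$, and Proposition~\ref{prop:orbit} applies. The
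argument is also valid for $a=0$.

Next let $1\le p\le2$, with $a$ and $b$ both odd. The preceding case gives
$m=a+b$ points $(z_j,h_j)$ in $E^{a-1}\oplus_pE^b$, which we scale to have mutual
distance one. Their centroid is zero, and $\abs{z_j}=r$ and $\abs{h_j}=r'$ do not
depend on $j$. By the triangle inequality, each point has distance at most
$(m-1)/m$ from the centroid. Let $e\in E^a$ be a unit vector orthogonal to
$E^{a-1}$. The point $(se,0)$ is at distance
\[
 \bigl((r^2+s^2)^{p/2}+(r')^p\bigr)^{1/p}
\]
from each of the $m$ points. This quantity is less than one at $s=0$ and tends to
infinity with $s$. Some value of $s$ therefore adds a further point.

Finally let $2\le p\le\infty$. Take a regular simplex with $a+1$ vertices and
unit edges, centred at the origin of $E^a$. Take another with $b$ vertices and
unit edges, centred at the origin of a hyperplane of $E^b$. Their circumradii
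$r,r'$ are less than $1/\sqrt2$. Translate the second simplex by $s$ in the
direction normal to its hyperplane. Every distance between a vertex of the first
and a vertex of the second is then the $\ell_p$ norm of
$\bigl(r,\sqrt{(r')^2+s^2}\,\bigr)$. This is less than one at $s=0$, so it equals
one for some $s>0$.
\end{proof}

\section{The cross-polytope}\label{sec:cross}

Throughout this section $X=E^a\oplus_1E^b$. We first construct $b+2$ vectors.

\begin{lemma}\label{lem:lower}
If $a,b\ge2$, then $c(X)\ge b+2$.
\end{lemma}

\begin{proof}
Choose $t\in(0,1/2)$ with $t(1-t)=1/(2b+2)$. Let $h_1,\ldots,h_{b+1}$ be the
vertices of a regular simplex with unit edges, centred at the origin of $E^b$.
For $i\ne j$,
\[
 \abs{h_i}^2=\tfrac12-t(1-t),\qquad
 \abs{h_i+h_j}^2=4\abs{h_i}^2-1=(1-2t)^2.
\]
Let $e_1,e_2\in E^a$ be orthonormal. The vectors $v_i=(te_1,h_i)$ satisfy
\eqref{eq:cross}. For $v_0=(se_2,0)$ we have
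$\norm{v_0\pm v_i}=\sqrt{s^2+t^2}+\abs{h_i}$. Since $t<1/2$, we have
$\abs{h_i}<1-t$, so this norm equals one for a suitable $s$.
\end{proof}

For the upper bound, suppose that $v_i=(z_i,h_i)$, $1\le i\le m$, satisfy
\eqref{eq:cross}. Put
\[
 M=\binom{a+1}2+9,\qquad t_i=\abs{z_i},\qquad
 \sigma_i=\tfrac12+t_i^2-\abs{h_i}^2.
\]
Fix $i\ne j$, and write $P=\abs{z_i+z_j}$ and $Q=\abs{z_i-z_j}$. Then
$\abs{h_i+h_j}=1-P$ and $\abs{h_i-h_j}=1-Q$, so $P,Q\le1$. The parallelogram laws
in the two summands read
\[
 P^2+Q^2=2t_i^2+2t_j^2,\qquad
 (1-P)^2+(1-Q)^2=2\abs{h_i}^2+2\abs{h_j}^2.
\]
Subtracting them gives
\begin{equation}\label{eq:additive}
 P+Q=\sigma_i+\sigma_j.
\end{equation}
The triangle and Cauchy--Schwarz inequalities now show that
\begin{equation}\label{eq:sandwich}
 2\max(t_i,t_j)\le\sigma_i+\sigma_j\le2\sqrt{t_i^2+t_j^2}.
\end{equation}
Polarization in $E^b$, together with $\abs{P-Q}\le2\min(t_i,t_j)$, gives
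\begin{equation}\label{eq:inner}
 \ip{h_i}{h_j}=\tfrac14(Q-P)(2-P-Q),\qquad
 \abs{\ip{h_i}{h_j}}\le\min(t_i,t_j).
\end{equation}

\begin{lemma}\label{lem:bulk}
The set $I=\{i:\sigma_i=t_i\}$ contains all but at most $M$ indices. For
$i,j\in I$ we have $z_i=\pm z_j$.
\end{lemma}

\begin{proof}
We have $4\ip{z_i}{z_j}=(P+Q)(P-Q)$ and $(P-Q)^2=4(t_i^2+t_j^2)-(P+Q)^2$. By
\eqref{eq:additive}, the $m\times m$ matrix
\[
 W_{ij}=16\ip{z_i}{z_j}^2-4(t_i^2+t_j^2)(\sigma_i+\sigma_j)^2
        +(\sigma_i+\sigma_j)^4
\]
is therefore diagonal. Its diagonal entries are $W_{ii}=16(t_i^2-\sigma_i^2)^2$.

The matrix $\bigl(\ip{z_i}{z_j}^2\bigr)$ has rank at most $\binom{a+1}2$. For
fixed $j$, the other two terms of $W_{ij}$ are linear combinations of the eight
functions
\[
 1,\quad\sigma_i,\quad\sigma_i^2,\quad\sigma_i^3,\quad\sigma_i^4,\quad
 t_i^2,\quad t_i^2\sigma_i,\quad t_i^2\sigma_i^2
\]
of $i$. Thus $W$ has rank at most $M-1$, and $\abs{\sigma_i}=t_i$ for all but at
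most $M-1$ indices. By \eqref{eq:sandwich}, at most one $\sigma_i$ is negative.
This proves the first assertion.

If $i,j\in I$ are distinct, then \eqref{eq:sandwich} forces $t_i=t_j$. The
equation $W_{ij}=0$ becomes $\ip{z_i}{z_j}^2=t_i^4$, so $z_i=\pm z_j$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $m\ge17M$, then $m\le b+2$.
\end{proposition}

\begin{proof}
Put $N=\abs I$, so that $N\ge16M$. Condition \eqref{eq:cross} is preserved when a
vector is replaced by its negative. We may therefore assume that the vectors
$z_i$ with $i\in I$ are all equal. Let $t$ be their length. For distinct
$i,j\in I$ we have $P=2t$ and $Q=0$. Hence $t\le1/2$, and
\begin{equation}\label{eq:bulkgram}
 \abs{h_i}^2=\tfrac12-t(1-t),\qquad\ip{h_i}{h_j}=-t(1-t).
\end{equation}
It follows that
\[
 0\le\Bigl\lvert\sum_{i\in I}h_i\Bigr\rvert^2
   =N\Bigl(\frac12-Nt(1-t)\Bigr),
\]
and consequently $t\le1/N$.

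Next we bound the other components. Pair an arbitrary index $i$ with a different
index in $I$. Then \eqref{eq:sandwich} gives
\begin{equation}\label{eq:sigma}
 2t_i-t\le\sigma_i\le2\sqrt{t_i^2+t^2}-t.
\end{equation}
If $i\ne j$ and $t_i\ge t_j$, then \eqref{eq:sandwich} and \eqref{eq:sigma} imply
\[
 2t_i+2t_j-2t\le\sigma_i+\sigma_j\le2\sqrt{t_i^2+t_j^2}\le2t_i+t_j.
\]
Thus $t_j\le2t$, and at most one index has $t_i>2t$. Put
$J=\{i\notin I:t_i\le2t\}$. Then $\abs J\le M$ and $\abs I+\abs J\ge m-1$. For
$i\in J$, \eqref{eq:sigma} gives $\sigma_i\le4t$, and so
$\abs{h_i}^2\ge1/2-4t$.

Let $y=(y_I,y_J)\in\R^{I\cup J}$ satisfy $\sum_{i\in I}y_i=0$. By
\eqref{eq:bulkgram},
\[
 \Bigl\lvert\sum_{i\in I}y_ih_i\Bigr\rvert^2=\tfrac12\abs{y_I}^2.
\]
By \eqref{eq:inner}, inner products between distinct indices of $J$ have modulus
at most $2t$, and those between $I$ and $J$ have modulus at most $t$. Therefore
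\begin{align*}
 \Bigl\lvert\sum_{i\in I\cup J}y_ih_i\Bigr\rvert^2
 &\ge\tfrac12\abs{y_I}^2+\bigl(\tfrac12-4t-2t(M-1)\bigr)\abs{y_J}^2
      -2t\sqrt{NM}\,\abs{y_I}\abs{y_J}\\
 &\ge\Bigl(\frac12-\frac{2(M+1)}N-\sqrt{\frac MN}\,\Bigr)\abs y^2.
\end{align*}
The last coefficient is positive, since $N\ge16M$ and $M>1$. The map
$y\mapsto\sum_iy_ih_i\in E^b$ is thus injective on a space of dimension at least
$m-2$. Hence $m-2\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:makeev}]
Lemma~\ref{lem:lower} gives $c(X)\ge b+2$. The hypothesis says that $b+3\ge17M$,
so Proposition~\ref{prop:upper} excludes $b+3$ vectors satisfying
\eqref{eq:cross}.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:makeev}]
For $a=3$ and $b=n-3$, the hypothesis of Theorem~\ref{thm:makeev} reads
$n\ge17\cdot15=255$, and the conclusion is $c(X)=n-1$. For
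$a=\lfloor\sqrt n/3\rfloor$ and $b=n-a$, the right-hand side of the hypothesis is
$17n/18+O(\sqrt n)$. The hypothesis therefore holds for large $n$, and
$c(X)=n-a+2$.

Give the set of norms on $\R^n$ the topology of uniform convergence on compact
sets. Vectors satisfying \eqref{eq:cross} with $m\ge2$ have norm at most one,
since $2v_i=(v_i+v_j)+(v_i-v_j)$. By compactness, the norms admitting $m$ such
vectors form a closed set. Both upper bounds therefore persist in a
neighbourhood of the examples.
\end{proof}

In particular, the counterexamples can be chosen smooth and strictly convex,
since such norms are dense. Proposition~\ref{prop:orbit} also applies when the
two quadratic forms do not come from a direct sum.

\begin{corollary}\label{cor:hermitian}
Let $H_1,H_2$ be positive semidefinite Hermitian forms on $\C^k$ whose sum is
positive definite, and let $1\le p\le2$. Then the norm
\[
 \norm x=\bigl(H_1(x)^{p/2}+H_2(x)^{p/2}\bigr)^{1/p}
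\]
admits an equilateral set of $2k+1$ points. Thus it satisfies Petty's conjecture
as a real norm in dimension $2k$.
\end{corollary}

\begin{proof}
Diagonalize $H_1$ in a basis that is orthonormal for $H_1+H_2$. Both forms are
then diagonal, so the norm has the form \eqref{eq:norm} with $m=2k+1$.
\end{proof}

The proof of Proposition~\ref{prop:orbit} adds two contributions, each smaller
than half of the maximum. With three or more summands and $p$ near $1$, this
estimate no longer prevents an unused frequency from carrying the largest
coefficient. We do not know whether every $\ell_1$ sum of Euclidean spaces
satisfies Petty's conjecture.

\begin{thebibliography}{99}

\bibitem{Brass}
P.~Bra{\ss}, \emph{On equilateral simplices in normed spaces},
Beitr\"age Algebra Geom. \textbf{40} (1999), 303--307.

\bibitem{Chalmers}
L.~R. Chalmers, \emph{Kusner's conjecture on equilateral sets is false},
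arXiv:2608.14013.

\bibitem{ChalmersZiegler}
L.~R. Chalmers and A.~S. Ziegler, \emph{Equilateral sets in $\ell_p^n$ beyond
$n+1$: Linear excess and dimension cost}, arXiv:2610.13983.

\bibitem{Dekster}
B.~V. Dekster, \emph{Simplexes with prescribed edge lengths in Minkowski and
Banach spaces}, Acta Math. Hungar. \textbf{86} (2000), 343--358.

\bibitem{GeXuZhou}
H.-J. Ge, Z.~Xu and Y.~Zhou, \emph{Kusner's conjecture: Exact values and linear
bounds}, arXiv:2606.03987.

\bibitem{KKM}
B.~Knaster, C.~Kuratowski and S.~Mazurkiewicz, \emph{Ein Beweis des
Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. \textbf{14} (1929),
132--137.

\bibitem{Kobos}
T.~Kobos, \emph{Equilateral dimension of some classes of normed spaces},
arXiv:1305.6288.

\bibitem{LRS}
D.~G. Larman, C.~A. Rogers and J.~J. Seidel, \emph{On two-distance sets in
Euclidean space}, Bull. London Math. Soc. \textbf{9} (1977), 261--267.

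\bibitem{Lin}
A.~Lin, \emph{Equilateral sets in the $\ell_1$ sum of Euclidean spaces},
arXiv:1811.04783.

\bibitem{Stability}
\emph{Linear stability in the finite-dimensional $P_\lambda$ problem near
$\lambda=1$}, arXiv:2612.13590.

\bibitem{Makeev}
V.~V. Makeev, \emph{Equilateral simplices in normed $4$-space},
Zap. Nauchn. Sem. POMI \textbf{329} (2005), 88--91.

\bibitem{Petty}
C.~M. Petty, \emph{Equilateral sets in Minkowski spaces},
Proc. Amer. Math. Soc. \textbf{29} (1971), 369--374.

\bibitem{Schoenberg}
I.~J. Schoenberg, \emph{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{SwanepoelVilla}
K.~J. Swanepoel and R.~Villa, \emph{A lower bound for the equilateral number of
normed spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 127--131.

\bibitem{Xiong}
N.~Xiong, \emph{Kusner's conjecture is false for $p>4$}, arXiv:2609.14794.

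\bibitem{Yang}
K.~Yang, \emph{Petty's equilateral-set conjecture in dimension five},
arXiv:2610.39967.

\end{thebibliography}

\end{document}
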